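\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\p}{\mathfrak p}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\heading}[1]{\bigskip\noindent{\bf #1}\par\nopagebreak\medskip}

\begin{document}
\title{\bf Taut Hypersurfaces with Six Principal Curvatures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all taut hypersurfaces near an isoparametric hypersurface with six principal curvatures. They are proper Dupin, and they form a manifold of dimension $113$ if the multiplicity is two and $53$ if it is one. In multiplicity two their Lie equivalence classes form one explicit one-parameter family. These are the first compact proper Dupin hypersurfaces of this type that are not Lie equivalent to an isoparametric hypersurface. In multiplicity one, the examples of Miyaoka and Ozawa fill only a submanifold of codimension four. We also show that an isoparametric hypersurface is characterized up to Lie equivalence by tautness and its homology if and only if it has at most three principal curvatures.
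\end{abstract}

After proving that isoparametric hypersurfaces are taut, Cecil and Ryan \cite{CR} asked how far one can go in the opposite direction. Their questions led to the problem of classifying the compact proper Dupin hypersurfaces of the sphere. Such a hypersurface has $g=1,2,3,4$ or $6$ distinct principal curvatures \cite{Th}. For $g\le 3$ it is Lie equivalent to an isoparametric hypersurface \cite{CR2,Mi1}.

Two constructions, both from 1989, show that this fails for larger $g$; Cecil \cite{Ce2} gives a recent account of them. Pinkall and Thorbergsson \cite{PT} deformed the isoparametric hypersurfaces of Clifford type, for which $g=4$. Miyaoka and Ozawa \cite{MO} lifted Dupin hypersurfaces through the Hopf map $S^7\to S^4$. For $g=6$ the common multiplicity $m$ is $1$ or $2$, and to our knowledge the Hopf lifts, which have $m=1$, have remained the only examples beyond the isoparametric ones and their Lie images. Wiesendorf \cite{Wi} has recently shown that in each dimension there are finitely many taut submanifolds up to taut isotopy, but his argument does not describe the deformations themselves.

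The main result of this paper (Theorem \ref{main}) describes all taut hypersurfaces near the isoparametric ones with $g=6$. For $m=2$ we construct a family of compact proper Dupin hypersurfaces in $S^{13}$ with non-constant Lie curvatures, and we show that up to Lie equivalence there are no others nearby. For $m=1$ we construct a family in $S^7$ with four more parameters than that of Miyaoka and Ozawa, and again there are no others nearby. In both cases every infinitesimal deformation comes from an actual one. The classification is local: we do not exclude further examples far from the isoparametric ones.

Our second result (Theorem \ref{second}) answers Question 3 of \cite{CR}, with Lie equivalence in place of conformal equivalence. Tautness and homology characterize an isoparametric hypersurface when $g\le3$. When $g\ge4$ they never do, even among its small deformations.

\heading{1. Preliminaries.}

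\noindent{\bf 1a. Taut and Dupin hypersurfaces.}\medskip

Hypersurfaces $M^n\subset S^{n+1}$ will be smooth, compact, connected and embedded. Homology has coefficients in $\Z_2$. One calls $M$ {\em taut} if every non-degenerate spherical distance function $d_p$ is a perfect Morse function. One calls it {\em proper Dupin} if the number $g$ of distinct principal curvatures is constant and each is constant along its own principal directions. By the Codazzi equation, the last condition is automatic for a multiple principal curvature. We need four facts.

\begin{enumerate}
\item[(T1)] A proper Dupin hypersurface is taut, and its Betti numbers have sum $2g$ \cite{Th}.
\item[(T2)] A taut hypersurface on which $g$ is constant is proper Dupin \cite{Mi2,Pi}.
\item[(T3)] On a taut hypersurface every linear height function is a perfect Morse--Bott function \cite{Oz}.
\item[(T4)] If $M$ is taut and has homology only in degrees divisible by $m$, then $m$ divides every principal multiplicity at every point.
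\end{enumerate}
The last follows from the Index Theorem \cite[Theorem 1]{CR}, since every partial sum of the ordered multiplicities is the index of a critical point of some non-degenerate $d_p$.

\bigskip\noindent{\bf 1b. Curvature spheres and a Lie invariant.}\medskip

We recall some Lie sphere geometry (see \cite{Ce1}). Give $V=\R^{n+2}\oplus\C$ the inner product
\[
\langle (x,z),(x',z')\rangle=x\cdot x'-{\rm Re}(z\bar z').
\]
The null line through $(p,e^{it})$ represents the oriented sphere with center $p$ and radius $t$. Let $\mathcal Q$ be the manifold of null lines. If $M$ has unit normal $\xi$ and shape operator $A$, the spheres tangent to $M$ at $x$ are given by
\[
w_t=(\cos t\ x+\sin t\ \xi,\ e^{it}).
\]
They fill the null plane $\ell(x)$ spanned by $(x,1)$ and $(\xi,i)$. For fixed $t$,
\[
dw_t(X)=(A_tX,0),\qquad A_t=\cos t\ I-\sin t\ A .
\]
Write the principal curvatures as $\lambda_j=\cot\theta_j$, with $0<\theta_1<\dots<\theta_g<\pi$, and the principal distributions as $E_j$. The $[w_{\theta_j}]$ are the {\em curvature spheres}. The group $O(V)$ acts on null planes by {\em Lie sphere transformations}, preserving curvature spheres and the proper Dupin property.

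For even $g\geq 4$ put $\theta_{g+1}=\theta_1+\pi$ and
\[
\psi=\prod_{j=1}^g\big(\sin(\theta_{j+1}-\theta_j)\big)^{(-1)^j}.
\]
This is a projective invariant of the $g$ curvature spheres, and in fact a product of Miyaoka's Lie curvatures \cite{Mi3}. A cyclic or reversed relabeling replaces it by $\psi^{\pm1}$, so $|\log\psi|$ is a Lie invariant. On an isoparametric hypersurface $\theta_{j+1}-\theta_j=\pi/g$ \cite{Mu}, and so $\psi\equiv1$.

By a {\em Hopf lift} we mean $h^{-1}(N)$, where $h:S^7\to S^4$ is the Hopf map and $N$ is proper Dupin with $g=3$. It is proper Dupin with $g=6$ and $\theta_{j+3}=\theta_j+\pi/2$ \cite{MO}. Hence $\psi\equiv1$ on every Hopf lift too.

\bigskip\noindent{\bf 1c. The isoparametric families with six principal curvatures.}\medskip

There is one such family for each of $m=1,2$, and it is homogeneous \cite{DN,Mi5,TT}. We describe both by means of the cross product of $\R^7$. Define $c:\Lambda^2\R^7\to\R^7$ by $c(e\wedge e')=e\times e'$. Then $\mathfrak g_2=\ker c$ and $cc^*=3I$. If $\varpi$ is $\sqrt{3/2}$ times the orthogonal projection onto $\mathfrak g_2$, then
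\begin{equation}\label{pr}
\varpi q\cdot\varpi q'=\tfrac32\,q\cdot q'-\tfrac12\,c(q)\cdot c(q').
\end{equation}

For $m=2$ let $K=G_2$, $\p=\mathfrak g_2$ and $U=\R^7$. Let $F$ be the Grassmannian of all $e\wedge e'$ with $e,e'$ orthonormal.

For $m=1$ write $\R^7=\R^3\oplus\R^4$, with $\R^3$ closed under the cross product. Let $K=SO(4)$ be the stabilizer of this splitting in $G_2$, and let $\p=\mathfrak g_2\cap(\R^3\wedge\R^4)$ and $U=\R^4$. Let $F$ consist of the $e\wedge e'$ with $e\in S^2$ and $e'\in S^3$.

In both cases the principal orbits of $K$ in the unit sphere of $\p$ form the isoparametric family, and $\varpi$ embeds $F$ as a focal submanifold. Parallel hypersurfaces are Lie equivalent, so we may take $M$ to be the tube of radius $\rho=\pi/12$ about $\varpi F$, with inward normal $\xi$. Thus $\theta_1=\rho$. Let $q:M\to F$ be the projection, and put
\[
f_a=a\cdot c(q),\qquad a\in U .
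\]

Fix $x_0\in M$. The plane $\mathfrak a$ spanned by $x_0$ and $\xi(x_0)$ is a Cartan subalgebra of $\mathfrak g_2$. We have $M=K/H$, where the centralizer $H$ of $\mathfrak a$ is a maximal torus if $m=2$ and is $\Z_2\times\Z_2$ if $m=1$. The Weyl group $W$, dihedral of order $12$, acts on $K/H$ on the right. Its reflections $s_1,\dots,s_6$ belong to roots $\alpha_1,\dots,\alpha_6$ that are alternately long and short, and $s_j$ is the antipodal map on each leaf of $E_j$.

\heading{2. Infinitesimal deformations.}

A hypersurface near $M$ is the graph $M_f=\{\cos f\ x+\sin f\ \xi\}$ of a small function $f$. The {\em first variation} of a family of graphs through $M$ is the derivative of these functions. A first variation $f$ changes the shape operator by
\begin{equation}\label{dA}
\delta A=\Hess f+f\,(A^2+I).
\end{equation}

We write the proper Dupin condition for $M_f$ as an equation $\Phi(f)=0$, where $\Phi=(\Phi_1,\dots,\Phi_6)$. If $m=2$, let $\Phi_j(f)$ be the trace-free part of the shape operator of $M_f$ on the sum of the eigenspaces whose eigenvalues are near $\lambda_j$. If $m=1$, let $\Phi_j(f)$ be the differential of the $j$-th principal curvature of $M_f$, composed with the projection onto its eigenspace. Then $\Phi$ is a smooth function of the $k$-jet of $f$, where $k=4-m$.

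The leaves of $E_j$ are totally geodesic in $M$ and are round spheres of radius $(1+\lambda_j^2)^{-1/2}$. By \eqref{dA}, the linearization $\mathcal L$ of $\Phi$ at $0$ is as follows. For $m=2$ its $j$-th component is the trace-free Hessian of $f$ along the leaves of $E_j$. For $m=1$ it is $f'''+(1+\lambda_j^2)f'$, the derivatives being taken along those leaves. Since the $E_j$ span $TM$, the symbol of $\mathcal L$ is injective. Its kernel is the finite-dimensional space
\[
D=\{f:\ \text{on every leaf, $f$ is a constant plus a first spherical harmonic}\}.
\]

For $f\in D$ the mean value of $f$ on a leaf of $E_j$ is $\frac12(f+s_jf)$, and \eqref{dA} gives $\delta\theta_j=-\frac12(f+s_jf)$. Therefore
\begin{equation}\label{dpsi}
\delta\log\psi=\cot(\pi/g)\sum_{j=1}^g(-1)^js_jf .
\end{equation}
This computation applies equally to an isoparametric hypersurface with $g=4$.

An element $\mathcal A\in\mathfrak{so}(V)$ produces the first variation $\langle\mathcal A(x,1),(\xi,i)\rangle$. These functions form a subspace $D_0\subset D$, spanned by
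\[
1,\qquad b\cdot x,\qquad b\cdot\xi,\qquad Zx\cdot\xi\qquad(b\in\p,\ Z\in\mathfrak{so}(\p)).
\]
The last vanishes exactly when $Z$ is tangent to $M$, that is, when $Z\in\mathfrak k$. So $\dim D_0=106$ for $m=2$, and $\dim D_0=39$ for $m=1$.

Let $D_1=\{f_a:a\in U\}$. For $m=2$ let $D_2=0$. For $m=1$ let $D_2$ be the sum of all $K$-submodules of $C^\infty(M)$ isomorphic to the space $\R^5$ of trace-free symmetric forms on $\R^3$.

\begin{proposition}\label{inf}
We have $D\subset D_0\oplus D_1\oplus D_2$, and $\dim D_2=10$ if $m=1$. For $f\in D$ with component $f_a$ in $D_1$, we have $\delta\log\psi=-6\sqrt3\,f_a$.
\end{proposition}

\begin{proof}
Let $K_j\subset K$ be the centralizer of the wall $\alpha_j^\perp\subset\mathfrak a$. The leaves of $E_j$ are the sets $kK_j/H$, and the first harmonics on such a leaf are the functions $k'\mapsto y\cdot k'\alpha_j$ on $K_j$. Since $W$ permutes the $K_j$ and the $\pm\alpha_j$, it preserves $D$.

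The Lie algebra $\mathfrak k$ is the orthogonal sum of $\mathfrak h$ and six root spaces. On $K/H$ the Casimir operator $\Omega$ of $K$ is therefore a sum of six operators, the $j$-th of which acts along the leaves of $E_j$. It kills constants and multiplies first harmonics by $m|\alpha_j|^2$. After a normalization,
\begin{equation}\label{cas}
\Omega=3\sum_{\alpha_j\ \rm long}(1-s_j)+\sum_{\alpha_j\ \rm short}(1-s_j)\qquad\text{on }D .
\end{equation}
The right side equals $0$ on the trivial representation of $W$, and $24$ on the sign representation. It equals $6$ and $18$ on the other two characters. It equals $12$ on both two-dimensional representations, because in these three conjugate reflections have sum zero. In particular $\Omega=12$ on $\p$, which fixes the normalization. We now list the $K$-modules with these eigenvalues, and recall that the copies of a module in $C^\infty(K/H)$ correspond to its $H$-fixed vectors.

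Let $m=2$. On the module with highest weight $k\omega_1+l\omega_2$,
\[
\Omega=k^2+3kl+3l^2+5k+9l .
\]
The value $6$ occurs only for $U$, the value $12$ only for $\p$, the value $18$ never, and the value $24$ only for the $77$-dimensional summand of $\Lambda^2\p$. The space $U^H$ is spanned by $c(q(x_0))$ and gives $D_1$. The space $\p^H=\mathfrak a$ gives the functions $b\cdot x$ and $b\cdot\xi$. The space $(\Lambda^2\p)^H$ is the sum of $\Lambda^2\mathfrak a$ and six lines, one for each root plane. The line belonging to $\alpha_j$ is fixed pointwise by the reflection in the root orthogonal to $\alpha_j$. So the vectors of sign type lie in $\Lambda^2\mathfrak a$, and they give the functions $Zx\cdot\xi$.

Let $m=1$. The modules of $K$ are labeled by pairs of spins $(k,l)$ with $k+l\in\Z$, and $\Omega=6k(k+1)+2l(l+1)$. The value $18$ does not occur. The other values occur as follows:
\[
\begin{array}{rl}
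6:&(\frac12,\frac12)=U;\\[2pt]
12:&(\frac12,\frac32)=\p,\quad(0,2)=\R^5,\quad(1,0);\\[2pt]
24:&(0,3),\quad(1,2),\quad(\frac32,\frac12).
\end{array}
\]
The group $H$ fixes $c(q(x_0))$, so it is a Klein four-group in the diagonal $SO(3)$. In the $SO(3)$-modules of spin $0,1,2,3$ it has fixed spaces of dimension $1,0,2,1$. By the Clebsch--Gordan formula, the eigenvalue $6$ gives $D_1$. The eigenvalue $12$ gives the functions $b\cdot x$, $b\cdot\xi$ and two copies of $\R^5$.

The elements of order three in $W$ fix $c(q(x_0))$, so they are represented in this $SO(3)$, by cyclic permutations of the axes of $H$. They fix every vector of sign type, and no non-zero $H$-fixed vector of spin $2$. Hence $(\frac32,\frac12)$ contributes nothing to $D$, while $(0,3)$ and $(1,2)$ contribute at most once each. Their total dimension is $22$, which is already that of the space of functions $Zx\cdot\xi$.

Finally, $\sum(-1)^js_j$ vanishes on the trivial, sign and two-dimensional representations. The part $D\cap D_1$ belongs to a character with $s_1=1$ and $s_2=-1$, on which this sum is $-6$. Now apply \eqref{dpsi}.
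\end{proof}

\noindent{\bf Remark:} For adjoint orbits, the algebraic identity behind \eqref{cas} is due to Toledano Laredo \cite[Proposition 9.1]{TL}. Ma and Ohnita \cite{MaO} used similar lists of Casimir eigenvalues to study the Hamiltonian stability of Gauss images.

\heading{3. Examples of multiplicity two.}

The examples will be envelopes of families of spheres. In the next lemma, $M$ may be any isoparametric hypersurface. We regard it as the tube of radius $\rho=\theta_1$ about an embedding $p_0:F\to S^{n+1}$, and we put $\kappa_0=(p_0,e^{i\rho})$. For a map $\kappa:F\to V$ near $\kappa_0$, let
\[
N_\kappa=\{(q,x)\in F\times S^{n+1}:\ \langle\kappa(q),(x,1)\rangle=0,\ \ \langle d\kappa_q,(x,1)\rangle=0\}.
\]

\begin{lemma}\label{env}
The second projection embeds $N_\kappa$ as a hypersurface near $M$, depending smoothly on $\kappa$. Its first variation is
\[
f=-\langle\delta\kappa,(x,1)\rangle/\sin\rho .
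\]
Suppose that $\langle\kappa,\kappa\rangle\equiv0$. Then $\kappa(q)$ is a curvature sphere at $x$ of multiplicity $n-\dim F$. For every other sphere $w\in\ell(x)$, the function $\langle\kappa,w\rangle$ has a critical point at $q$, and the multiplicity of $w$ as a curvature sphere is the nullity of this critical point.
\end{lemma}

\begin{proof}
For $\kappa_0$ the equations are transversal and define the tube $M$. This gives the first statement, and differentiating the first equation gives $f$.

If $\kappa$ is null, rescale it to the form $(p,e^{ir})$. This changes neither $N_\kappa$ nor the nullities in question. On $N_\kappa$ we have $p\cdot x=\cos r$ and $p\cdot dx=0$, so that $\kappa=w_r$. With $\pi:N_\kappa\to F$ the projection,
\[
d\kappa(\pi_*X)=(A_rX,0)+dr(X)\,w_{r+\pi/2}.
\]
This is orthogonal to $\ell(x)$, so $q$ is critical for each $\langle\kappa,w_t\rangle$. The formula also shows that $\ker\pi_*=\ker A_r$, because $\langle d\kappa,d\kappa\rangle$ is positive definite for $\kappa$ near $\kappa_0$. Differentiating the identity $\langle d\kappa,w_t\rangle=0$ along $N_\kappa$ gives
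\[
\Hess\langle\kappa,w_t\rangle\,(\pi_*X,\pi_*X')=-A_tX\cdot A_rX' .
\]
For $t\not\equiv r$ mod $\pi$, the nullity of this form is $\dim\ker A_t$.
\end{proof}

Now let $m=2$. A linear function $y\cdot q$ on the Grassmannian $F$ is critical at $e_1\wedge e_2$ exactly when $y=\mu\,e_1\wedge e_2+y'$, where $y'\in\Lambda^2\{e_1,e_2\}^\perp$. In the chart obtained by normalizing $(e_1+u)\wedge(e_2+v)$, with $u,v\perp e_1,e_2$, its quadratic term is
\begin{equation}\label{hess}
y'\cdot(u\wedge v)-\tfrac12\mu\,(|u|^2+|v|^2).
\end{equation}
This is invariant under the complex structure $(u,v)\mapsto(v,-u)$, so its nullity is even. Suppose that $\kappa$ is null and is the restriction of an {\em affine} map $\Lambda^2\R^7\to V$. Then Lemma \ref{env} shows that all multiplicities of $N_\kappa$ are even. The six double principal curvatures of $M$ cannot split, and $N_\kappa$ is proper Dupin. It remains to find such maps.

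Let $a=sb$, where $b\in\R^7$ is a unit vector and $0\le s<\frac12$. Define the following linear functions of $q\in\Lambda^2\R^7$:
\[
\tau=b\cdot c(q),\qquad u=b\times\iota_bq,\qquad v=c(q)-\tau b-u .
\]
Here $\iota_b$ is the interior product, and $u,v\in b^\perp$. For $y\in b^\perp$ let $J(y)=\varpi\big(b\wedge(y\times b)\big)$. Put
\begin{align*}
Y_a(q)&=\varpi q+\Big(\sqrt{1-s^2}-1\Big)J(u)-\Big(\sqrt{\tfrac14-s^2}-\tfrac12\Big)J(v),\\
\kappa_a(q)&=\Big(Y_a(q),\ e^{i\rho}\big(\sqrt{1-s^2}+is\tau\big)\Big).
\end{align*}

\begin{proposition}\label{two}
For small $a\in\R^7$, the envelope $M(a)$ of $\kappa_a$ is a proper Dupin hypersurface of $S^{13}$ with six principal curvatures of multiplicity two. It is a $C^1$ function of $a$, with $M(0)=M$, and its first variation in the direction $a$ is $-f_a$.
\end{proposition}

\begin{proof}
We must show that $\kappa_a$ is null on $F$. Write $q\in F$ as $(\beta b+e)\wedge e'$, with $b,e,e'$ mutually orthogonal and $|e'|=1$. Then
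\[
u=\beta\,b\times e',\qquad v=e\times e'-\tau b .
\]
Since cross multiplication by $e'$ is an isometry of $e'^\perp$, we get $u\cdot v=0$. Since $|c(q)|=1$, it follows that
\[
\tau^2+|u|^2+|v|^2=1 .
\]

For $y\in b^\perp$ we have $c(b\wedge(y\times b))=y$ and $q\cdot(b\wedge(y\times b))=u\cdot y$. By \eqref{pr}, the map $J$ is an isometry, and
\[
|\varpi q|=1,\qquad \varpi q\cdot J(y)=(u-\tfrac12v)\cdot y .
\]
Write $Y_a=\varpi q+\beta_1J(u)-\beta_2J(v)$. The coefficients were chosen so that $2\beta_1+\beta_1^2=\beta_2+\beta_2^2=-s^2$. Hence
\[
|Y_a|^2=1+(2\beta_1+\beta_1^2)|u|^2+(\beta_2+\beta_2^2)|v|^2=1-s^2+s^2\tau^2 ,
\]
as required.

The affine map $\kappa_a$ differs from $\kappa_0+(0,\,ie^{i\rho}\,a\cdot c(q))$ by $s^2$ times a smooth function of $(s,b)$. It is therefore $C^1$ in $a$, and Lemma \ref{env} gives the first variation.
\end{proof}

\noindent{\bf Remark:} The idea of moving a focal submanifold by a linear map that keeps it in a sphere comes from Pinkall and Thorbergsson \cite{PT}. Here the linear map is defined on $\Lambda^2\R^7$ and does not factor through $\p$, and the radius of the spheres has to vary.

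\heading{4. Examples of multiplicity one.}

Let $m=1$, so that $V=\p\oplus\C$ has dimension $10$. We consider self-adjoint operators $\Gamma_p$ on $V$, depending quadratically on $p\in\R^3$, such that
\begin{equation}\label{sq}
\Gamma_p^2=\chi(p)\,I
\end{equation}
for some quartic form $\chi$. For $w\in V$ define a symmetric $3\times3$ matrix $S(w)$ by $p\cdot S(w)p=\langle\Gamma_pw,w\rangle$, and put
\[
M(\Gamma)=\{x\in S^7:\ \det S(x,1)=0\}.
\]

We first obtain $M$ in this way. Define $L_p:\R^4\to\p$ by $L_pe=\varpi(p\wedge e)$. By \eqref{pr}, $L_p^*L_p=|p|^2I$. Thus $R_p=2L_pL_p^*-|p|^2I$ satisfies $R_p^2=|p|^4I$, and
\[
\Gamma^0_p(x,z)=(R_px,\ |p|^2e^{2i\rho}\bar z)
\]
solves \eqref{sq}. Let $x\in S^7$ have distance $\varphi$ from $\varpi F$. The critical values of $x\cdot\varpi q$ on $F$ are the numbers $\cos(\varphi+k\pi/3)$. They are also, up to sign, the singular values of $p\mapsto L_p^*x$. So for $\Gamma^0$ the matrix $S(x,e^{it})$ has eigenvalues
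\begin{equation}\label{eig}
\cos(2\varphi+2k\pi/3)-\cos2(t-\rho),\qquad k=0,1,2,
\end{equation}
and determinant $\frac14(\cos6\varphi-\cos6(t-\rho))$. In particular $M(\Gamma^0)=M$, and this is a regular level set.

\begin{lemma}\label{det}
If $\Gamma$ is a solution of \eqref{sq} near $\Gamma^0$, then $M(\Gamma)$ is a proper Dupin hypersurface near $M$. Its first variation at a point $x$ with $q(x)=p\wedge e$, where $p\in S^2$ and $e\in S^3$, is
\[
f=-\langle\delta\Gamma_p(x,1),(x,1)\rangle/(2\sin2\rho).
\]
\end{lemma}

\begin{proof}
Let $x\in M(\Gamma)$ and $w=(x,1)$, and let the unit vector $p$ span the kernel of $S(w)$. The differential of $\det S$ at $w$ is a non-zero multiple of $\langle\Gamma_pw,\cdot\,\rangle$. For $\Gamma^0$ we have $R_px\cdot\xi=\sin2\rho$, which gives the first variation.

The vector $\Gamma_pw$ is null by \eqref{sq}, and it is orthogonal to $w$ and to the tangent space of $M(\Gamma)$. By continuity from $\Gamma^0$, the vectors $w$ and $\Gamma_pw$ span $\ell(x)$. Let $\Gamma'$ be any directional derivative of $\Gamma$ at $p$. The equation $S(w)p=0$ says that $\langle\Gamma'w,w\rangle=0$. Since $\Gamma'\Gamma_p+\Gamma_p\Gamma'=\chi'I$, we also get
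\[
\langle\Gamma'w,\Gamma_pw\rangle=0,\qquad\langle\Gamma'\Gamma_pw,\Gamma_pw\rangle=0 .
\]
Hence $S(w')p=0$ for all $w'\in\ell(x)$.

We now single out six spheres in $\ell(x)$. Two are the eigenlines of $\Gamma_p$; for $\Gamma^0$ they are the curvature spheres with $j=1,4$. The eigenspaces of $\Gamma_p$ have signature $(4,1)$, so each of these spheres lies in the image of an $S^3$-bundle over $\R P^2$, which has dimension five.

The other four are the zeros of the determinant of $S(w')$ on $p^\perp$, a binary quartic on $\ell(x)$. For $\Gamma^0$, formula \eqref{eig} with $\varphi=\rho-t$ shows that these zeros are simple and are the curvature spheres with $j=2,3,5,6$. At such a point $S$ has corank two, and the Hessian of $\cos6\varphi-\cos6(t-\rho)$ on $\mathcal Q$ has rank three. This means that $S$ is transversal there to the manifold of matrices of corank two, which has codimension three. Both properties persist for nearby $\Gamma$. So these four spheres also lie in five-dimensional submanifolds of $\mathcal Q$.

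We have found six smooth maps $x\mapsto[w_{t(x)}]$ of rank at most five on the six-dimensional manifold $M(\Gamma)$. A vector $X$ in the kernel of the differential of such a map satisfies $A_tX=0$ and $dt(X)=0$. Thus all six principal curvatures are constant along their principal directions.
\end{proof}

Next we recover the Hopf lifts (compare \cite{Mi4}). The operator $\sum_iR_{e_i}$, summed over an orthonormal basis, is $K$-invariant and trace-free, hence zero. So $R_p=\gamma(\nu(p))$, where $\gamma$ is linear and
\[
\nu(p)=\sqrt{3/2}\,\big(pp^T-\tfrac13|p|^2I\big)\in\R^5 .
\]
The $15$ products of two components of $\nu$ form a basis of the ternary quartics. Since $\gamma(\nu)^2=|\nu|^2I$ on the image of $\nu$, the same identity holds on all of $\R^5$. Thus $\gamma$ is a Clifford system on $\p=\R^8$, and the equation $h(x)\cdot y=\gamma(y)x\cdot x$ defines the Hopf map $h$.

For $\Lambda\in O(\R^5\oplus\C)$ near the identity, put
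\[
(\nu_\Lambda(p),r_\Lambda(p))=\Lambda\big(\nu(p),|p|^2e^{2i\rho}\big),\qquad
\Gamma^\Lambda_p(x,z)=\big(\gamma(\nu_\Lambda(p))x,\ r_\Lambda(p)\bar z\big).
\]
This solves \eqref{sq}, with $\chi=|r_\Lambda|^2$. Moreover,
\[
\langle\Gamma_p^\Lambda(x,z),(x,z)\rangle=\big\langle\Lambda(\nu(p),|p|^2e^{2i\rho}),(h(x),z^2)\big\rangle .
\]
So $M(\Gamma^\Lambda)$ is the Hopf lift of the image under $\Lambda$ of a tube about the Veronese surface.

Let $\mathfrak m$ be the ten-dimensional space spanned by the generators
\[
(y,z)\mapsto\big({\rm Re}(\bar\zeta z)\,b,\ (b\cdot y)\,\zeta\big),\qquad b\in\R^5,\ \zeta\in\C .
\]
By Lemma \ref{det}, the first variations produced by $\mathfrak m$ span the functions $b\cdot h(x)$ and $b\cdot\nu(p)$. The unit vectors $h(x)$ and $\nu(p)$ have inner product $\cos2\rho$, so they are independent. These variations therefore fill $D_2$.

To obtain $D_1$, let $a\in\R^4$. Let $\Delta^a_p$ be the self-adjoint operator that interchanges $\p$ and $\C$ and is given on $\C$ by
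\[
z\mapsto{\rm Im}(e^{-i\rho}z)\,L_p(p\times a).
\]
Since $R_pL_p=|p|^2L_p$, it anticommutes with $\Gamma_p^0$, so it solves \eqref{sq} to first order. At a point $x\in M$ with $q(x)=p\wedge e$ we have $L_p^*x=\cos\rho\ e$. Lemma \ref{det} then shows that $\delta\Gamma=\Delta^a$ gives the first variation $-\frac12f_a$.

We must show that all these directions can be integrated simultaneously. For this we regard $\Gamma$ as a section over the projective plane with homogeneous coordinates $p$. We use algebraic sheaves defined over $\R$ and check ranks at complex points. Consider
\[
{\rm ad}_\Lambda:\ \mathfrak{so}(V)\otimes\Oo\to{\rm End}(V)\otimes\Oo(2),\qquad X\mapsto[X,\Gamma^\Lambda].
\]
Let $\mathcal C$ and $\mathcal I$ be its kernel and image for $\Lambda=I$.

\begin{lemma}\label{sheaf}
(i) Every section of $\mathcal C$ over an affine open set extends to a formal family of sections of $\ker{\rm ad}_\Lambda$.

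\noindent(ii) $\Delta^a$ is a global section of $\mathcal I$.

\noindent(iii) $H^1(\mathcal I)=0$.
\end{lemma}

\begin{proof}
The map ${\rm ad}_\Lambda$ respects the decomposition
\[
\mathfrak{so}(V)=\mathfrak{so}(\C)\oplus\mathfrak{so}(\p)\oplus{\rm Hom}(\C,\p).
\]
The first summand contributes nothing to $\mathcal C$. For (i) it suffices to show that the rank is constant on the other two. Note that $\nu_\Lambda(p)\neq0$ for all complex $p\ne0$. For (iii) it suffices to show that $H^2(\mathcal C)=0$, since $H^1(\Oo)=0$.

The commutant of $\gamma$ is the algebra of quaternions, and
\[
\mathfrak{so}(\p)=\Lambda^2\R^5\ \oplus\ (\R\oplus\R^5)\otimes\mathfrak{sp}(1).
\]
The commutator with $\gamma(\nu)$ is, up to constant factors, contraction with $\nu$ on $\Lambda^2\R^5$, zero on $\R$, and exterior multiplication by $\nu$ on $\R^5$. So it has constant rank. Its kernel is $\Lambda^2\mathcal N\oplus(\Oo\oplus\Oo(-2))^3$, where $\mathcal N$ is the kernel of $\nu:\Oo^5\to\Oo(2)$. The exact sequence
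\[
0\to\Lambda^2\mathcal N\to\Oo^{10}\to\mathcal N(2)\to0
\]
gives $H^2(\Lambda^2\mathcal N)=H^1(\mathcal N(2))$. This is the space of quartics modulo the ideal generated by the components of $\nu$, which is zero. Also $H^2(\Oo)=H^2(\Oo(-2))=0$.

Write $R$ and $B$ for the two diagonal blocks of $\Gamma^\Lambda_p$. On ${\rm Hom}(\C,\p)$ the map is $X\mapsto XB-RX$. At each complex point, $R$ makes $\p\otimes\C$ a free module of rank four over the Frobenius algebra $\C[\zeta]/(\zeta^2-\chi)$. (When $\chi=0$, the operator $R$ is Clifford multiplication by a non-zero null vector, and so has rank four.) Since $B^2=\chi I$, each of the two maps $X\mapsto XB\mp RX$ has a kernel of dimension eight, and hence has rank eight. Their composition is zero, so the image of each is the kernel of the other. This proves (i) and (ii).

For $\Lambda=I$ the kernel on this block is $\ker(R-|p|^2)\oplus\ker(R+|p|^2)$. The operator $R+|p|^2=2L_pL_p^*$ has rank four at every complex point. So the first summand is the image $\Oo(-1)^4$ of $L$, and the second is the kernel of the surjection $L^*:\Oo^8\to\Oo(1)^4$. Both have $H^2=0$.
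\end{proof}

\begin{proposition}\label{one}
There is an analytic family $\Gamma(t)$ of solutions of \eqref{sq}, defined for $t$ near $0$ in $\mathfrak m\oplus\R^4=\R^{14}$, with $\Gamma(0)=\Gamma^0$. The first variations of the proper Dupin hypersurfaces $M(\Gamma(t))$ fill $D_1\oplus D_2$.
\end{proposition}

\begin{proof}
Write $t=(\mu,a)$ and $\Lambda=\exp\mu$. Cover the projective plane by its three standard affine sets $U_i$. We construct formal power series $g_i(t)$ of orthogonal transformations over $U_i$, with $g_i(0)=I$, such that the sections $g_i\Gamma^\Lambda g_i^{-1}$ agree on the overlaps. By (ii) we can arrange that they all equal $\Gamma^\Lambda+\Delta^a$ through order one.

Suppose that they agree through order $k\geq1$. On $U_i\cap U_j$ the series $Z=\log(g_j^{-1}g_i)$ commutes with $\Gamma^\Lambda$ through order $k$. Applying (i) repeatedly to the lowest-order term, we can write $Z=Z'+Z''$, where $Z'$ commutes with $\Gamma^\Lambda$ exactly and $Z''$ has order at least $k+1$. Then through order $k+1$,
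\[
g_i\Gamma^\Lambda g_i^{-1}-g_j\Gamma^\Lambda g_j^{-1}=[Z'',\Gamma^0].
\]
So the terms of order $k+1$ in these differences form \v Cech cocycles with values in $\mathcal I$. By (iii) they equal $[X_i-X_j,\Gamma^0]$, for sections $X_i$ over $U_i$ that are homogeneous of degree $k+1$ in $t$. Replacing $g_i$ by $\exp(-X_i)g_i$ gives agreement through order $k+1$.

In the limit we have a formal power series of global sections, that is, of self-adjoint operators quadratic in $p$. It solves \eqref{sq}, because it is locally conjugate to $\Gamma^\Lambda$. Now \eqref{sq} is a finite system of polynomial equations in the coefficients of $\Gamma$ and $\chi$. By Artin's approximation theorem \cite{Ar}, it has a convergent solution with the same terms of order at most one. Lemma \ref{det} and the first variations computed above finish the proof.
\end{proof}

\noindent{\bf Remark:} The induction is modeled on Kodaira's stability theorem for compact complex submanifolds \cite{Ko}, with $\mathcal I$ in the role of the normal bundle.

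\heading{5. The taut hypersurfaces near an isoparametric hypersurface.}

We can now show that these families are complete.

\begin{theorem}\label{main}
Let $M$ be isoparametric with six principal curvatures of multiplicity $m$. In a suitable $C^3$-neighborhood of $M$, the taut hypersurfaces are proper Dupin and form a $C^1$ manifold $\mathcal T$ whose tangent space at $M$ is $D$.

\noindent(a) If $m=2$, then $\dim\mathcal T=113$, and every member of $\mathcal T$ is Lie equivalent to some $M(a)$. For small $a$ and $a'$, the hypersurfaces $M(a)$ and $M(a')$ are Lie equivalent if and only if $|a|=|a'|$. If $a\neq0$, then $M(a)$ has non-constant Lie curvatures and is not Lie equivalent to an isoparametric hypersurface.

\noindent(b) If $m=1$, then $\dim\mathcal T=53$, and every member of $\mathcal T$ is Lie equivalent to some $M(\Gamma(t))$. The members that are Lie equivalent to a Hopf lift are those with $\psi\equiv1$, and they form a submanifold of codimension four.
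\end{theorem}

\begin{proof}
If $m=1$, the principal curvatures of a nearby hypersurface are simple. If $m=2$, then $M=G_2/T^2$ has homology only in even degrees, so the multiplicities of a nearby taut hypersurface are even by (T4). By (T1) and (T2), a nearby graph $M_f$ is thus taut if and only if $\Phi(f)=0$.

Apply to the family of Proposition \ref{two} or \ref{one} the transformations $\exp\mathcal A$, where $\mathcal A$ is small and lies in a complement of $\mathfrak k$ in $\mathfrak{so}(V)$. We obtain a $C^1$ family of solutions $f_\sigma$ of $\Phi=0$. Its derivative at $\sigma=0$ is an isomorphism from the parameter space onto $D_0\oplus D_1\oplus D_2$. This space therefore lies in $D$, and it equals $D$ by Proposition \ref{inf}. Its dimension is $106+7$ for $m=2$, and $39+4+10$ for $m=1$.

Let $f$ be any solution that is small in $C^3$. By the inverse function theorem there is a small $\sigma$ for which $u=f-f_\sigma$ is $L^2$-orthogonal to $D$. Since $\mathcal L$ has order $k=4-m$, injective symbol and kernel $D$, the elliptic estimate gives
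\[
\|u\|_{W^{k,2}}\le C\,\|\mathcal Lu\|_{L^2}.
\]
On the other hand,
\[
0=\Phi(f)-\Phi(f_\sigma)=\mathcal Lu+\mathcal Eu ,
\]
where $\mathcal E$ is a linear operator of order $k$ whose coefficients tend uniformly to zero with the $C^3$-norms of $f$ and $f_\sigma$. If these norms are small enough, then $u=0$. So $\mathcal T$ consists exactly of the graphs of the $f_\sigma$.

(a) The construction of $M(a)$ is $G_2$-equivariant, and $G_2$ is transitive on $S^6$. So $M(a)$ and $M(a')$ are congruent if $|a|=|a'|$. Fix a unit vector $b$, and regard $\log\psi$ for the graph $M(sb)$ as a function $\phi(s,x)$, $x\in M$. By Propositions \ref{inf} and \ref{two},
\[
\phi(0,x)=0,\qquad\partial_s\phi(0,x)=6\sqrt3\,f_b(x).
\]
The function $f_b$ has range $[-1,1]$, so $\psi$ is not constant for small $s>0$. There is an $\varepsilon>0$ such that $|\phi(s,x)|$ is strictly increasing in $s\in[0,\varepsilon]$ whenever $|f_b(x)|\ge\frac12$. For small $s>0$, the maximum of $|\phi(s,\cdot)|$ is attained at such a point. Hence the Lie invariant $\max|\log\psi|$ is a strictly increasing function of $s$.

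(b) By Proposition \ref{inf}, the $L^2$-projection of $\log\psi$ onto $D_1$ is a submersion from $\mathcal T$ to $D_1$ near $M$. Its zero set $\mathcal T'$ is a manifold of dimension $49$, and it contains every member with $\psi\equiv1$. In particular it contains every member that is Lie equivalent to a Hopf lift. Conversely, the images of the Hopf lifts $M(\Gamma^{\exp\mu})$ under the transformations $\exp\mathcal A$ form a submanifold of $\mathcal T'$ with tangent space $D_0\oplus D_2$. This also has dimension $49$, so it coincides with $\mathcal T'$ near $M$.
\end{proof}

\heading{6. Characterizations of isoparametric hypersurfaces.}

Round spheres and cyclides of Dupin are characterized among taut hypersurfaces by their homology \cite{NR,CR2}. These are the cases $g=1,2$. The next theorem decides the remaining cases.

\begin{theorem}\label{second}
(a) A taut hypersurface with the Betti numbers of an isoparametric hypersurface with $g=3$ is Lie equivalent to an isoparametric hypersurface.

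\noindent(b) Every isoparametric hypersurface with $g\ge4$ is a smooth limit of taut, proper Dupin hypersurfaces that are not Lie equivalent to any isoparametric hypersurface.
\end{theorem}

\begin{proof}
(a) The hypersurface $M^{3m}$ has Betti numbers $1,2,2,1$ in degrees $0,m,2m,3m$. By (T2) and Miyaoka's theorem \cite{Mi1}, it suffices to show that $g=3$ at every point.

By (T4) all multiplicities are divisible by $m$. There is no umbilic point, since (T3) would then make $M$ a sphere. If $g=2$ at some point $x$, we may orient $M$ so that the largest principal curvature at $x$ has multiplicity $2m$. Let $p$ be the corresponding first focal point. By (T3), the minimum set $Z$ of $d_p$ is a connected $2m$-manifold through $x$ whose homology injects into that of $M$. Its Betti numbers are $1,b,1$ in degrees $0,m,2m$.

Let $U_\pm$ be the closures of the two sides of $M$, with $p\in U_+$. Then $Z$ lies in the boundary of a round ball contained in $U_+$. By the Mayer--Vietoris sequence, $H_k(M)=H_k(U_+)\oplus H_k(U_-)$ for $0<k<3m$. So $H_m(Z)$ and $H_{2m}(Z)$ inject into the homology of $U_-$. Alexander duality gives
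\[
b+1\le b_m(U_-)+b_{2m}(U_-)=b_{2m}(U_+)+b_{2m}(U_-)=2 .
\]
If $b=1$, the generator of $H^m(Z)$ has non-zero square. By Wu's formula it is the $m$-th Stiefel--Whitney class of the tangent bundle of $Z$, and hence also of the normal bundle. But $Z$ is embedded with codimension $m$ in a $3m$-sphere, so the top class of its normal bundle vanishes. Thus $b=0$.

Suppose that at a point near $x$ the largest principal curvature had multiplicity $m$. The corresponding minimum set would be an $m$-manifold, non-zero in $H_m(M)$, lying in a tubular neighborhood of $Z$. This is impossible, because $H_m(Z)=0$. So the set where the largest principal curvature has multiplicity $2m$ is open. It is also closed. Hence $g\equiv2$, and by (T2) and (T1) the Betti numbers have sum four, a contradiction.

(b) For $g=6$ this follows from Theorem \ref{main}. For $g=4$ the hypersurface is either of Clifford type or one of two homogeneous exceptions (see \cite{Chi}). The Clifford case is the theorem of Pinkall and Thorbergsson \cite{PT}. Their idea also works for the exceptions, if one uses the Pl\"ucker relations.

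The exceptions are the orbits of $SO(5)$ and $U(5)$ through the point $\cos\rho\ e_1\wedge e_2+\sin\rho\ e_3\wedge e_4$ of $\Lambda^2{\bf F}^5$, for ${\bf F}=\R,\C$. Their multiplicities are $(2,2,2,2)$ and $(5,4,5,4)$, and $F$ is the orbit of $e_1\wedge e_2$. For small $a\in\Lambda^4{\bf F}^5$, define a symmetric operator $B_a$ by $B_aq\cdot q={\rm Re}\,\langle a,q\wedge q\rangle$. This quadratic form vanishes on $F$, so the affine map
\[
\kappa(q)=\big((I+B_a)^{1/2}q,\ e^{i\rho}\big)
\]
is null on $F$.

For ${\bf F}=\R$, linear functions on $F$ have even nullity by \eqref{hess}. For ${\bf F}=\C$ we may take $y'=\mu'e_3\wedge e_4$ with $\mu'$ real, and there is one more coordinate $\vartheta$, the phase of $e_1\wedge e_2$. The quadratic term becomes
\[
\mu'\,{\rm Re}(u_3v_4-u_4v_3)-\tfrac12\mu\,(\vartheta^2+|u|^2+|v|^2).
\]
The Hessian has eigenvalues $-\mu$ and $-\mu\pm\mu'$, with multiplicities $5,4,4$, so a non-zero nullity is at least four. In both cases Lemma \ref{env} shows that no principal curvature can split, and the envelope is proper Dupin.

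At the image of the base point under a group element $k$, the first variation is
\[
f=-\tfrac12{\rm Re}\,\langle a,\ k(e_1\wedge e_2\wedge e_3\wedge e_4)\rangle .
\]
It is odd under $s_1$ and $s_3$, which change the sign of $e_3\wedge e_4$ or of $e_1\wedge e_2$. It is even under $s_2$ and $s_4$, which interchange them up to a common sign. By \eqref{dpsi}, $\delta\log\psi=4f$, which is not zero for $a\neq0$.
\end{proof}

Theorem \ref{main} suggests a form for the global classification when $g=6$.

\bigskip\noindent{\bf Questions:}\medskip

\noindent 1. Is every compact proper Dupin hypersurface with $g=6$ and $m=2$ the envelope of a Lie image of one of the families $\kappa_a$, $|a|<\frac12$?\medskip

\noindent 2. Is every compact proper Dupin hypersurface with $g=6$ and $m=1$ of the form $M(\Gamma)$ for a solution of \eqref{sq}?

\end{document}
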